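\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cobto}{\leadsto}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Lagrangian shadows and period groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which constraints on the areas and Maslov indices of disks make the shadow of Lagrangian cobordisms a metric. If these pairs are required to lie in a subgroup $\Gamma\subset\R\times\Z$, and the symplectic manifold has dimension $2n\geq 4$, the shadow pseudo-metric is non-degenerate exactly when $\Gamma$ is discrete. Otherwise it takes only the values $0$ and $\infty$. In every dimension the answer depends on one number, the infimum of the positive areas that occur in $\Gamma$ with Maslov index between $2-n$ and $1$. This number replaces the bubbling threshold in the width inequality, and it is optimal up to a dimensional constant.
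\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two cobordant Lagrangian submanifolds of a symplectic manifold $(M^{2n},\omega)$, closed or tame at infinity, can be compared through the area that a cobordism between them covers in the plane. Cornea and Shelukhin \cite{CS} proved that this gives a metric if all Lagrangians and cobordisms are weakly monotone, and that it collapses if they are unconstrained. Many natural classes lie between these extremes. Examples are the orientable cobordisms, those of Maslov class zero, and those whose disks have the same areas and indices as the disks on an irrational product torus.

This paper locates the boundary between the two behaviours, for every constraint given by a group of areas and Maslov indices. It also measures how much rigidity is left on the rigid side.

\subsection{Measuring periods}
Let $\pi:\C\times M\to\C$ be the projection, and give $\C\times M$ the form $\Omega=dx\wedge dy\oplus\omega$. A (simple) cobordism $V:L\cobto L'$ between closed Lagrangians is an embedded Lagrangian in $\C\times M$ that agrees, outside a compact set, with $L$ over one end of the real axis and with $L'$ over the other. Its \emph{shadow} $\Sh(V)$ is the area of what remains of $\C$ when the unbounded components of $\C\setminus\pi(V)$ are removed.

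\begin{dfn}
The \emph{period group} $\Gamma(K)\subset\R\times\Z$ of a Lagrangian $K$ is generated by the pairs (area, Maslov index) of all smooth disks with boundary on $K$. For a subgroup $\Gamma\subset\R\times\Z$, let $\Lag^\Gamma(M)$ be the set of non-empty closed Lagrangians $L\subset M$ with $\Gamma(L)\subset\Gamma$. Put
$$d^\Gamma(L,L')=\inf\ \big(\Sh(V_1)+\dots+\Sh(V_k)\big),$$
the infimum over chains of cobordisms $V_j:L_{j-1}\cobto L_j$ with $L_0=L$, $L_k=L'$ and $\Gamma(V_j)\subset\Gamma$. The \emph{threshold} of $\Gamma$ is
$$\hbar(\Gamma)=\inf\{a>0\ |\ (a,m)\in\Gamma\text{ for some }m\text{ with }2-n\leq m\leq 1\}.$$
\end{dfn}

Here $\inf\emptyset=\infty$. We use chains because gluing two cobordisms can create new disk classes. Everything below, apart from the triangle inequality, also holds for the infimum over single cobordisms.

We need two more numbers. The relative width $w(L,L')$ of \cite{BaC} is the supremum of $\pi r^2/2$ over symplectic embeddings $e:B_r\to M\setminus L'$ of the standard ball with $e^{-1}(L)=B_r\cap\R^n$. We also set
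$$\sigma(M)=\inf\{\omega(A)\ |\ A\in\pi_2(M),\ \omega(A)>0,\ 3-n\leq c_1(A)<0\}.$$
This is infinite exactly when $M$ is semipositive, in particular when $n\leq3$.

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $\Gamma\subset\R\times\Z$ be any subgroup.
\begin{itemize}
\item[i.] For all $L,L'\in\Lag^\Gamma(M)$,
$$d^\Gamma(L,L')\geq\min\{w(L,L'),\ \hbar(\Gamma),\ \sigma(M)\}.$$
If $\hbar(\Gamma)>0$, then $d^\Gamma$ is a metric, possibly infinite.
\item[ii.] Suppose $\hbar(\Gamma)>0$, and fix a Weinstein neighbourhood of a connected $L\in\Lag^\Gamma(M)$. If $df$ is sufficiently $C^0$-small, its graph $L_f$ satisfies
$$d^\Gamma(L,L_f)=d_H(L,L_f)=\osc(f),$$
where $d_H$ is the Lagrangian Hofer distance.
\item[iii.] If $\hbar(\Gamma)=0$, then $d^\Gamma$ takes only the values $0$ and $\infty$.
\item[iv.] There is a constant $C_n$, depending only on $n$, such that the Hamiltonian orbit $\mathcal O$ of the zero section in $T^*T^n$ satisfies
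$$\hbar(\Gamma)\leq\operatorname{diam}(\mathcal O,d^\Gamma)\leq C_n\,\hbar(\Gamma).$$
\end{itemize}
\end{thm}

Thus, provided $\Lag^\Gamma(M)\neq\emptyset$, \emph{for $n\geq2$ the pseudo-metric $d^\Gamma$ is a metric if and only if $\Gamma$ is discrete, and for $n=1$ if and only if $\Gamma$ is not dense.} By point iv, the threshold in point i cannot be improved by more than the factor $C_n$. We do not determine the best constant; see \S\ref{subsec:open}.

The estimate in \cite{CS} gives non-degeneracy when the areas alone form a discrete group; this rational case is recorded in \cite{Bi2}. Degeneracy is proved in \cite{CS} for $\Gamma=\R\times\Z$. For monotone cobordisms, point i reads $\Sh(V)\geq w(L,L')$, the inequality expected in \cite[\S5.2]{CS}. Biran, Cornea and Shelukhin \cite{BCS} proved it for weakly exact cobordisms, allowing several ends, and gave a monotone variant. Charette \cite{Cha} proved it for Hamiltonian isotopies of monotone Lagrangians. Dimitroglou Rizell's examples \cite{DR1} show that it cannot hold for all Lagrangians.

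Point ii contains the local equality expected in \cite[\S5.1]{CS}. The closest earlier result is Bisgaard's spectral lower bound \cite{Bi1}, for monotone Lagrangians with non-zero quantum homology. Point iv shows that the equality fails globally: with monotonicity constant $\rho>0$, the weakly monotone metric of \cite{CS} is bounded on $\mathcal O$, while Hofer's metric is not.

Section \ref{sec:back} collects background. Sections \ref{sec:rigid} and \ref{sec:flex} each prove one technical result, the first rigid and the second flexible. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}, and \S\ref{sec:comm} contains further consequences and open points.

\section{Background: periods, surgery and Legendrians}\label{sec:back}

\subsection{Period groups}\label{subsec:groups}
For $n\geq2$ the range $2-n\leq m\leq1$ is finite and contains $0$, so $\hbar(\Gamma)>0$ exactly when $\Gamma$ is discrete. For $n=1$ the range is $\{1\}$, and $\hbar(\Gamma)=0$ exactly when $\Gamma$ is dense. If $\Lag^\Gamma(M)\neq\emptyset$, then $(\omega(A),2c_1(A))\in\Gamma$ for all $A\in\pi_2(M)$. In that case
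\begin{equation}\label{eq:sigma}
\hbar(\Gamma)>0\quad\Longrightarrow\quad\sigma(M)>0,
\end{equation}
because either $n\leq 3$ or $\Gamma$ is discrete. Here are some examples, starting with the least constrained.
\begin{itemize}
\item[a.] The group $\R\times\Z$ imposes no constraint, and $\hbar=0$.
\item[b.] For $\R\times2\Z$ and $\R\times\{0\}$ we have $\hbar=0$ if $n\geq2$, and $\hbar=\infty$ if $n=1$.
\item[c.] A product of circles of areas $a$ and $b$ in $\C^2$ has period group generated by $(a,2)$ and $(b,2)$. This group is discrete, although its areas are dense when $a/b$ is irrational.
\item[d.] The group $\Z(\rho,1)$ defines the weakly monotone class. If $\rho>0$, then $\hbar=\rho$.
\item[e.] In the monotone case, $\Z(k\rho,k)$ with $\rho>0$ and $k\geq2$, and in the weakly exact case, $\{0\}\times\Z$, both $\hbar$ and $\sigma(M)$ are infinite.
\end{itemize}

\subsection{Periods of loops, and surgery}
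Let $(U^{2N},d\lambda)$ be an exact symplectic manifold with a field $\tau$ of Lagrangian planes. A loop $\gamma$ in an immersed Lagrangian has the \emph{period}
$$\per(\gamma)=\Big(\int_\gamma\lambda,\ \mu_\tau(\gamma)\Big)\in\R\times\Z,$$
where $\mu_\tau$ is the Maslov index relative to $\tau$. We call the Lagrangian \emph{null} if all its periods vanish.

In a cotangent bundle we use $\lambda=-P\,dq$ and the vertical $\tau$. There a path also has a period if the Lagrangian coincides with the zero section near both endpoints. A null Lagrangian in a cotangent bundle carries a primitive of $P\,dq$ and a Maslov potential. The potential assigns an integer to each sheet of the front, and at a cusp it is larger by one on the upper sheet.

\begin{lem}[cf.\ \cite{Po}]\label{lem:surg}
Let $K$ be connected and null, of dimension $N\geq2$. Consider two sheets that are the graphs of $dF_0$ and $dF_1$, where $F_i$ is the primitive, and let $m_0,m_1$ be their potentials. Suppose $F_1-F_0$ has a non-degenerate critical point of index $j$ and value $A$, and put $g=m_1-m_0+j-1$. The corresponding double point admits two surgeries, supported arbitrarily close to it. A loop running in $K$ from sheet $1$ to sheet $0$, and back through the handle, has period $(A',g)$ for one surgery and $(A',g+2-N)$ for the other. In each case $A'\to A$ as the handle shrinks.
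\end{lem}

\begin{proof}
The claim about $A'$ is clear. Measure tangent planes by the phase $\frac1{2\pi}\arg\det^2$. On sheet $i$ it equals $-m_i+\frac1\pi\sum\arctan\kappa$, summed over the eigenvalues $\kappa$ of the Hessian of $F_i$. Deform the sheets, keeping them transverse, until they are orthogonal. The phase then changes by $m_1-m_0+j-N/2$ along the path in $K$. The two handles have the form $c\cdot S^{N-1}$, where the plane curve $c$ joins the positive real axis to one of the two imaginary half-axes. Along them the phase $\frac1\pi\arg(\dot c\,c^{N-1})$ changes by $\pm(N-2)/2$.
\end{proof}

The lemma also applies to the product of such a double point with a closed connected manifold. Then $N$ is the codimension and $j$ is the normal index.

\subsection{Legendrians}\label{subsec:leg}
Let $Q$ be closed, of dimension $N-1$. Write $(t,z,q,P)$ for a point of $T^*(\R_{>0}\times Q)$, with $z$ dual to $t$. Setting $P=tp$ identifies this space with the symplectization of $J^1Q$. The cone over the $1$-jet of $f$ is the graph of $d(tf)$.

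A \emph{conical cobordism from $\Lambda_-$ to $\Lambda_+$} is a connected Lagrangian that agrees, outside a compact set, with the cone over $\Lambda_-$ for small $t$ and the cone over $\Lambda_+$ for large $t$. Its ends $\Lambda_\pm$ will be closed connected Legendrians of Maslov class zero. Such cobordisms can be stacked after a dilation $(t,P)\mapsto(st,sP)$, and the periods of the stack are generated by those of the dilated pieces. We write $\Lambda_-\prec\Lambda_+$ if there is an embedded null one.

A Legendrian isotopy gives an embedded null cylinder, along which the Maslov potential is transported by the isotopy \cite[Lemma 4.2.5]{EG}. For knots, a \emph{saddle} replaces two facing cusps by two parallel arcs as $t$ increases. A sequence of isotopies and saddles gives an embedded exact cobordism. Its Maslov class vanishes if each saddle joins cusps with the same potentials \cite{BST,EHK}.

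We recall stabilization; see \cite[\S2]{EEMS}. After an isotopy, the front of $\Lambda$ has two sheets $f_0<f_1$ next to a common cusp edge, with $f_1-f_0=\epsilon+|q|^2$ over a unit ball. Take $\epsilon$ small, with no other sheet within $3\epsilon$ of $f_1$ there. Let $0\leq\chi\leq1$ be supported in this ball and equal to $1$ near $\{|q|^2\leq2\epsilon\}$. The \emph{stabilization} $S\Lambda$ is obtained by replacing $f_1$ with $f_1-2\epsilon\chi$. For $N\geq3$ it is loose \cite{Mu}.

\begin{lem}\label{lem:stab}
{\rm a.} There is a null immersed cylinder from $\Lambda$ to $S\Lambda$ with exactly one double point, which is transverse. A surgery makes it an embedded conical cobordism whose periods are generated by $(a_1,3-N)$, for some $a_1>0$.

{\rm b.} There is an embedded conical cobordism from $S\Lambda$ to $\Lambda$ of Maslov class zero.
\end{lem}

\begin{proof}
In the cone over $\Lambda$, replace $tf_1$ by $tf_1-h(t)\chi(q)$, where $|h'|\leq3\epsilon$. Double points are critical points of $F=t(\epsilon+|q|^2)-h\chi$. The equation $\partial_tF=0$ forces $|q|^2\leq2\epsilon$, so $q=0$ and $h'(t)=\epsilon$. We choose $h$ so that this has a single solution $t_0$, with $h''(t_0)\neq0$.

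For a, take $h=0$ for small $t$ and $h=2\epsilon t$ for large $t$. The critical point has index $1$, and its value $\epsilon t_0-h(t_0)$ is positive. Lemma \ref{lem:surg} applies with $g=1$. For b, exchange the two asymptotic conditions. The index is then $0$, so $g=0$, and one of the surgeries has Maslov class zero.
\end{proof}

\subsection{Results quoted}
Besides the usual transversality and compactness theory of holomorphic curves \cite{MS,Sch}, we use the following three theorems.

\begin{thm}[Lazzarini \cite{La}; see also \cite{BC2}]\label{thm:laz}
The relative homology class of a non-constant $J$-holomorphic disk on an embedded Lagrangian is a sum, with positive integer coefficients, of classes of simple $J$-holomorphic disks on it.
\end{thm}

\begin{thm}[Gromov; see {\cite[\S16.1]{EMi}}]\label{thm:gromov}
Let $f$ be a map from an $N$-manifold to a contact $(2N+1)$-manifold, covered by a monomorphism onto Lagrangian planes of the contact structure. Suppose that outside a compact set $f$ is a Legendrian immersion and the monomorphism is $df$. Then $f$ can be $C^0$-approximated by Legendrian immersions that agree with it outside a slightly larger compact set, and whose differentials are homotopic to the given monomorphism through monomorphisms of the same kind.
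\end{thm}

\begin{thm}[Eliashberg--Murphy {\cite[Theorem 2.2]{EMu}}]\label{thm:EM}
Let $N\geq3$. Let $f$ be a smooth embedding of a connected $N$-manifold in $T^*(\R_{>0}\times Q)$, with conical ends $\Lambda_\pm$ as in \S\ref{subsec:leg}, and with $\Lambda_-$ loose. Suppose that $df$ is homotopic, with compact support and through monomorphisms covering $f$, to a Lagrangian monomorphism $\Psi$. Then $f$ is isotopic, with compact support, to an exact Lagrangian embedding whose differential is homotopic to $\Psi$ through Lagrangian monomorphisms.
\end{thm}

For $N=3$ the theorem in \cite{EMu} also asks that the complement of the image have infinite Gromov width. This is automatic here: dilate a small ball that is disjoint from the cone over $\Lambda_+$.

\section{The first technical result: curves through a point}\label{sec:rigid}

In this section a \emph{$J$-curve} is a $J$-holomorphic sphere in $M$, a disk with boundary on $L$ or on $L'$, or a strip of finite area with one side on $L$ and the other on $L'$.

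\begin{prop}\label{prop:curve}
Suppose that $d^\Gamma(L,L')<E<\min\{\hbar(\Gamma),\sigma(M)\}$. For every compatible almost complex structure $J$ on $M$, tame at infinity, and every $p\in L\setminus L'$, there is a non-constant $J$-curve through $p$ of area at most $E$.
\end{prop}

\subsection{Outline of the proof}
We slide a vertical line across the cobordism and back, and study strips between the cobordism and the product of this line with $L$. The strips through $p$ form a one-dimensional manifold with a single boundary point. Below the area $\hbar(\Gamma)$, Theorem \ref{thm:laz} forces every bubble to have Maslov index at least $2$, so this manifold is compact unless the required curve exists. The family of strips is modelled on Oh's proof \cite{Oh} of Chekanov's theorem, and the point constraint comes from \cite{BaC}.

\subsection{Basic setup}
The conclusion passes to limits of almost complex structures by Gromov compactness. Indeed, a limit configuration containing $p$ cannot be constant if it comes from strips, because $p\notin L'$. So we may take $J$ generic. We assume that no curve as in the statement exists.

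If $M$ is open, monotonicity keeps all curves considered below over one compact subset of $M$. Perturbations, genericity and statements about spheres refer to that subset.

Choose a chain $V_1,\dots,V_k$ from $L$ to $L'$ and numbers $\ell,\kappa>0$ with
$$\textstyle\sum_j\Sh(V_j)<\ell,\qquad(1+2\kappa)\ell<E.$$
An area preserving diffeomorphism of $\C$ moves $\pi(V_j)$ into the union of the real axis and an open rectangle $\Rc_j$ of area arbitrarily close to $\Sh(V_j)$; compare \cite[\S3.11]{CS}. We take the rectangles of the form $I_j\times(-\frac12,\frac12)$, where the intervals $I_j$ have disjoint closures and lie in order inside $(0,\ell)$. Gluing gives a cobordism $V$ which is $\R\times L$ to the left of $\Rc=\bigcup\Rc_j$, is $\R\times L'$ to the right, and is $\R\times L_j$ in the gaps. Put
$$W_c=\{x=c\}\times L.$$
A compatible almost complex structure on $\C\times M$ is \emph{admissible} if it equals $J_0=i\oplus J$ outside $\Rc\times M$.

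The next lemma is the open mapping argument of \cite{BC1}.

\begin{lem}\label{lem:conf}
Let $u$ be holomorphic for admissible structures, which may depend on the domain.
\begin{itemize}
\item[a.] If $u$ is a disk on $V$, then $\pi\circ u$ is constant or has image in one $\overline{\Rc}_j$.
\item[b.] If $u$ is a strip of finite energy between $W_c$ and $V$, with $c\in\{0,\ell\}$, then $\pi\circ u\equiv c$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z$ be the union of $\overline{\Rc}$, the real axis and, in case b, the line $x=c$. The map $v=\pi\circ u$ sends the boundary to $Z$. In case b it tends to $c$ at both ends, since $u$ approaches $W_c\cap V$. Outside $\Rc$ it is holomorphic. If $v$ meets a component of $\C\setminus Z$, its image there is open and closed, so it is the whole component. This is impossible, because all components are unbounded. Hence $v$ has image in $Z$. It is then locally constant over $Z\setminus\overline{\Rc}$, and both claims follow from connectedness.
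\end{proof}

\subsection{Bubbles of small area}

\begin{lem}\label{lem:pos}
For generic $J$ there are admissible $J_1$, arbitrarily close to $J_0$, such that the following holds for non-constant curves of area at most $E$.
\begin{itemize}
\item[a.] All $J$-disks on $L$ and all $J_1$-disks on $V$ have Maslov index at least $2$.
\item[b.] All spheres have $c_1\geq1$, for every admissible structure close enough to $J_0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $J$ regular for simple spheres and for simple disks on all the $L_j$. Choose $J_1$ regular for simple disks on $V$ that meet $\Rc\times M$. By Lemma \ref{lem:conf}, a simple $J_1$-disk on $V$ is either a $J$-disk on some $L_j$ in a fibre, or a regular disk on some $V_j$. Its moduli space has dimension $n-3+\mu$ or $n-2+\mu$. In both cases $\mu\geq2-n$, and the area and index form an element of $\Gamma$. If the area is at most $E<\hbar(\Gamma)$, this forces $\mu\geq2$. Theorem \ref{thm:laz} now gives a.

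A simple $J$-sphere has $c_1\geq3-n$. If its area is at most $E$, then $E<\sigma(M)$ excludes $c_1<0$. The value $c_1=0$ requires $n\geq3$, and is then excluded by $E<\hbar(\Gamma)$. This proves b for $J_0$, whose spheres lie in fibres. By Gromov compactness, b also holds for nearby structures.
\end{proof}

\subsection{The moduli space}
Choose a smooth family of compactly supported functions $c_R:\R\to[0,\ell]$, $R\geq0$, that are non-decreasing for $s\leq0$ and non-increasing for $s\geq0$. We require $|c_R'|<\kappa$, $c_0=0$, and $c_R=\ell$ on $[-R,R]$ for $R\geq1$.

Let $J_t$ be a short admissible path from $J_0$ to $J_1$. Let $J_{R,s,t}$ be a small generic admissible perturbation of it, which vanishes for $t=0,1$ and tends to zero, with all derivatives, as $R+|s|\to\infty$. Consider pairs $(R,u)$, where $u:\R\times[0,1]\to\C\times M$ has finite energy and
\begin{equation}\label{eq:strip}
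\begin{gathered}
\partial_su+J_{R,s,t}(u)\,\partial_tu=0,\qquad u(s,0)\in W_{c_R(s)},\qquad u(s,1)\in V,\\
u(0,0)\in\C\times\{p\}.
\end{gathered}
\end{equation}
At both ends, $u$ converges exponentially to a point of the clean intersection $W_0\cap V=\{0\}\times L$. These limit points are not constrained. Let $\mathcal M$ consist of the solutions that are homotopic to the constant solution $u_0\equiv(0,p)$ at $R=0$, through pairs satisfying the boundary and asymptotic conditions.

\emph{Bounds.} Write $\pi\circ u=x+iy$. On the lower boundary, $\partial_ty=c_R'$ wherever $|y|>\frac12$. The functions $\pm y-\kappa(1-t)$ are harmonic where they exceed $\frac12$, and there they have positive $t$-derivative on the lower boundary. By the maximum principle, $|y|\leq\frac12+\kappa$. Similarly $0\leq x\leq\ell$, since $x$ satisfies the Neumann condition on the upper boundary wherever $x\notin[0,\ell]$.

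By Stokes' theorem, $\int u^*\Omega+\int y(s,0)\,c_R'(s)\,ds$ is a homotopy invariant. So on $\mathcal M$,
\begin{equation}\label{eq:energy}
\int u^*\Omega\leq\Big(\frac12+\kappa\Big)\int|c_R'|\,ds\leq(1+2\kappa)\ell<E.
\end{equation}
In particular, $u_0$ is the only element of $\mathcal M$ with $R=0$, and the energy tends to $0$ as $R\to 0$.

\emph{Regularity.} Every solution of \eqref{eq:strip} of energy at most $E$, in any homotopy class, is regular. If it meets $\Rc\times M$, it is non-constant and this follows from genericity. If it does not, then it is $J_0$-holomorphic and its $M$-component is a $J$-disk on $L$ through $p$. By assumption this disk is constant, so the linearized problem splits. The $\C$-part has the transverse boundary conditions $i\R$ and $\R$ and is an isomorphism. The $M$-part is onto with kernel $T_pL$, which is cut out by the point constraint.

Thus $\mathcal M$ is a one-dimensional manifold whose boundary is the single point $(0,u_0)$.

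\subsection{Compactness}
Let $(R_\nu,u_\nu)$ be a sequence in $\mathcal M$. Suppose first that $R_\nu\to\infty$. On compact subsets, a subsequence converges up to bubbling to a strip between $W_\ell$ and $V$. By Lemma \ref{lem:conf}, this is a $J$-strip between $L$ and $L'$ in the fibre over $\ell$. The bubbles at the point $(0,0)$ are $J_0$-holomorphic spheres, or disks on $W_\ell$, so they are $J$-curves in the same fibre. The strip together with these bubbles is connected, contains $p$ and meets $L'$. Hence a non-constant component passes through $p$, contrary to our assumption.

So we may assume $R_\nu\to R<\infty$. The Gromov--Floer limit consists of a main strip $u$ and other components of the following kinds:
\begin{itemize}
\item[--] spheres, and $J_1$-disks on $V$;
\item[--] $J_0$-disks on some $W_c$, which are $J$-disks on $L$ in a fibre;
\item[--] strips between $W_0$ and $V$, broken off at the ends, which are $J$-disks on $L$ by Lemma \ref{lem:conf} and removal of singularities.
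\end{itemize}
The main strip satisfies the point constraint. Otherwise a non-constant bubble at $(0,0)$ would pass through $p$.

By Lemma \ref{lem:pos} and \eqref{eq:energy}, each of the other components that is non-constant has Maslov index at least $2$, where a sphere counts as $2c_1$. If there is such a component, then $R>0$, and by additivity of the index $(R,u)$ lies in a moduli space of dimension at most $1-2$. This contradicts regularity.

Therefore $\mathcal M$ is a compact one-manifold with exactly one boundary point. This is impossible, and Proposition \ref{prop:curve} is proved. \qed

\section{The second technical result: squeezing with one new period}\label{sec:flex}

\begin{prop}\label{prop:squeeze}
Let $V:L\cobto L'$ be any cobordism, let $2-n\leq m\leq1$, and let $\epsilon>0$. For every sufficiently small $a>0$ there is a cobordism $V':L\cobto L'$ with
$$\Sh(V')<\epsilon,\qquad\Gamma(V')\subset\Gamma(V)+\Z(a,m).$$
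\end{prop}

\subsection{Outline of the proof}
Put $N=n+1$, so that $3-N\leq m\leq1$. We flatten $V$, approximate it by a Lagrangian immersion, and remove the double points by surgery. These steps follow the construction of \cite[\S4.4]{CS}, credited there to Murphy. The surgeries create periods over which we have no control. We cancel them by inserting \emph{walls} along tori of codimension one. A wall can change the area of a path crossing it by an arbitrary amount, while its size stays fixed.

The walls are built from stabilized Legendrians, as are the examples in \cite{EEMS,DR1,Lin}. The positive loop we use is due to Colin, Ferrand and Pushkar \cite{CFP}. Related ways of adjusting actions appear in \cite{EEMS,DR2}.

\subsection{A stabilized circle}
Let $O\subset J^1S^1$ be the zero section and put $\Theta=SO$. The front of $\Theta$ has two crossings next to a cusp. A Reidemeister move of type two followed by one of type one turns a zigzag next to a cusp into such a crossing. Since $\Theta$ has rotation number zero, it is therefore isotopic to $O$ with one rising and one descending zigzag.

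\begin{lem}\label{lem:theta}
{\rm a.} $\Theta\prec O$.

{\rm b.} For every even $k$, some Legendrian loop based at $\Theta$ shifts the Maslov potential by $k$.

{\rm c.} $\Theta$ is Legendrian isotopic to a knot in $\{p>0\}$.
\end{lem}

\begin{proof}
a. Put the rising zigzag to the left of the descending one. The successive arcs have potentials $0,1,2,1,0$, and the first and last cusps face each other. A saddle at these cusps produces $O$ together with a standard unknot, whose arcs have potentials $1$ and $2$. Two Reidemeister moves of type one create a cusp on $O$ with potentials $1$ and $2$. Join it to a cusp of the unknot by a second saddle. The result is the connected sum of $O$ with the standard unknot, which is isotopic to $O$.

b. Make one zigzag very small, and slide it once around the knot formed by $O$ and the other zigzag. It passes each point once and changes the potential there by $\pm2$. Iterate this loop or its inverse.

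c. This is the observation of \cite{CFP}. Take a front over $[0,1]$ that is horizontal near the endpoints and descends by $1$ through a single zigzag, with all slopes non-negative. Adding the function $q$ gives a front over $\R/\Z$ with positive slopes. Now insert a very small rising zigzag.
\end{proof}

\subsection{Walls}
We use the coordinates $(t,z,q,P)$ on $T^*(\R\times T^{N-1})$. The map
$$\delta_a(t,z,q,P)=(\sqrt a\,t,\sqrt a\,z,q,aP)$$
multiplies $\lambda$ by $a$ and preserves Maslov indices.

\begin{lem}\label{lem:wall}
Let $N\geq2$, $3-N\leq m\leq1$ and $k\in2\Z$. There is a compact set $C\subset T^*(\R\times T^{N-1})$ such that, for every $A\in\R$, there is a connected embedded Lagrangian $W$, equal to the zero section outside $C$, with these properties:
\begin{itemize}
\item[a.] all loops in $W$ have periods in $\Z(1,m)$;
\item[b.] some path from the end $t\ll0$ to the end $t\gg0$ has period $(A,k)$;
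\item[c.] for some $t_*$, the slice $W\cap\{t=t_*\}$ lies in $\{P_1>0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Taking the product with the zero section of $T^*S^1$ raises $N$ by one and preserves all three properties. So we may assume $m=3-N$. Let $\Lambda_0=O\times T^{N-2}$ be the zero section of $J^1T^{N-1}$, and let $\Lambda_1=\Theta\times T^{N-2}$. By Lemma \ref{lem:theta}.c we may place $\Theta$ in $\{p_-\leq p\leq p_+\}$, with $p_->0$.

\emph{Step 1: $S\Lambda_0\prec\Lambda_1$.} For $N=2$ these Legendrians are isotopic, so let $N\geq3$. Multiply the immersed cylinder from $O$ to $\Theta$ of Lemma \ref{lem:stab}.a by $T^{N-2}$. The product is a null immersed cylinder from $\Lambda_0$ to $\Lambda_1$, and it meets itself along one torus. Near that torus, push one branch slightly in the direction $P_2$, using a cutoff function. This gives a smooth embedding that is $C^1$-close to the Lagrangian immersion.

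Below it, attach the cobordism from $S\Lambda_0$ to $\Lambda_0$ of Lemma \ref{lem:stab}.b. We obtain an embedding with the loose negative end $S\Lambda_0$. Its differential is homotopic, with compact support, to a Lagrangian monomorphism of Maslov class zero. Theorem \ref{thm:EM} proves the claim.

\emph{Step 2: the stack.} In order of increasing $t$, stack the following embedded conical cobordisms:
\begin{itemize}
\item[(1)] the surgered cobordism from $\Lambda_0$ to $S\Lambda_0$ of Lemma \ref{lem:stab}.a;
\item[(2)] the cobordism from $S\Lambda_0$ to $\Lambda_1$ of Step 1;
\item[(3)] the cylinder of a loop from Lemma \ref{lem:theta}.b, times $T^{N-2}$;
\item[(4)] the cone over $\Lambda_1$, on an interval $[t_1,t_2]$ with $t_1p_+<t_2p_-$;
\item[(5)] the cobordism of Lemma \ref{lem:theta}.a, times $T^{N-2}$.
\end{itemize}
Extend by the zero section to $t\leq0$. All pieces except the first are null. So the periods of loops are generated by $(a_1,m)$ for some $a_1>0$, and after a dilation $a_1=1$. This gives a. Property c holds in piece (4).

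Now undo the surgery in piece (1). The resulting immersed Lagrangian is connected and has Maslov class zero, so it is orientable. Its projection to $\R\times T^{N-1}$ is proper, and the degree can be computed at either end. Hence the two ends are oriented alike, and a path from end to end avoiding the surgery region has even Maslov index. By choosing the loop in (3), we make this index equal to $k$.

\emph{Step 3: the twist.} Choose a function $\beta$ of integral $1$ with support in $(t_1p_+,t_2p_-)$. For $B\in\R$, apply to piece (4) the symplectomorphism
$$\Psi_B:\ q_1\longmapsto q_1+B\beta(P_1),\qquad\text{all other coordinates fixed.}$$
On the cone we have $P_1=tp$. Hence $\Psi_B$ is the identity near the slices $t=t_1$ and $t=t_2$, and the pieces still fit together. Since $\Psi_B$ preserves $t$, $z$ and $P$, the new Lagrangian is embedded, satisfies c, and equals the zero section outside a compact set independent of $B$. Maslov indices do not change, by continuity in $B$. Finally,
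$$\Psi_B^*\lambda-\lambda=-BP_1\beta'(P_1)\,dP_1,$$
and this form has integral $B$ along every path crossing piece (4). So the periods of loops are unchanged, while the area of the path in b changes by $B$. Choose $B$ to make that area equal to $A$.
\end{proof}

\subsection{Removing double points}
The next lemma is needed only to deal with a parity obstruction when $N$ and $m$ are both even.

\begin{lem}\label{lem:MB}
Let $N\geq4$, and let $F=-|x'|^2+|x''|^2$ on $\R^3\times\R^{N-3}$. There is a Morse--Bott function, equal to $F$ outside an arbitrarily small ball, whose critical set consists of one surface of index $0$, one point of index $2$, and five circles. Their positive and negative normal bundles are trivial.
\end{lem}

\begin{proof}
Write $S^3=H_1\cup(\Sigma\times[-1,1])\cup H_2$, where $\Sigma$ has genus two. Each handlebody $H_i$ consists of two solid tori joined by a handle $[-1,1]\times D^2$. From the handle of $H_2$, remove the interior of the ball $[-1,1]\times\frac12D^2$. What remains of that handle is the product of a circle with a two-dimensional $1$-handle.

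The complement of the removed ball is a $3$-ball. It is built from four solid tori, one $1$-handle, one round $1$-handle, and $\Sigma\times[-1,1]$ attached along its whole boundary. This decomposition gives a Morse--Bott function $G$ on $\R^3$, equal to $|x'|^2$ outside a ball. Its critical set consists of five circles, one point of index $1$, and the surface $\Sigma$ of local maxima, all with product neighbourhoods. Put
$$\widetilde F=F-\chi(x'')\big(G(x')-|x'|^2\big),$$
where $\chi$ has compact support, equals $1$ near $0$, and varies very slowly. All critical points of $\widetilde F$ lie in $\{x''=0\}$, and near this subspace $\widetilde F=-G+|x''|^2$. The function $s^2\widetilde F(x/s)$, for small $s$, is as required.
\end{proof}

\begin{lem}\label{lem:remove}
Let $K$ be a properly immersed null Lagrangian in $(U^{2N},\lambda,\tau)$, $N\geq2$, embedded apart from finitely many transverse double points. Let $3-N\leq m\leq1$. For every sufficiently small $a>0$, one can modify $K$ inside a given neighbourhood of its double points into an embedded Lagrangian with all periods in $\Z(a,m)$.
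\end{lem}

\begin{proof}
We first remove the double points, without reference to $a$. Each handle $H$ that we insert has a period $(A_H,k_H)$. A loop then has period $\sum_H(\gamma\cdot H)(A_H,k_H)$, where $\gamma\cdot H$ counts its passages through $H$ with signs. We arrange that all $k_H$ are even if $m$ is even.

If $m$ is odd, use any surgery. If $m$ is even and $N$ is odd, one of the two surgeries in Lemma \ref{lem:surg} has even index.

Suppose $m$ and $N$ are both even, so that $N\geq4$, and that a double point has odd $g$. Choose a Darboux chart in which its sheets are the zero section and the graph of $dF$, with $F$ as in Lemma \ref{lem:MB}. Then $m_1-m_0$ is odd. Replace $F$ by the function of that lemma, and perform product surgeries along its seven critical manifolds. For the surface and the point, $g$ is even because $j$ is even. The circles have odd codimension, so each admits a surgery of even index.

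Call the resulting embedded Lagrangian $K_1$. Next we express the numbers $\gamma\cdot H$ as intersection numbers with disjoint two-sided tori $T^{N-1}\subset K_1$. All these tori lie in the sheet that is the zero section of the chart.
\begin{itemize}
\item[--] An isolated double point is enclosed by a small torus $T$. If the handle is small enough, $\gamma\cdot H=\gamma\cdot T$.
\item[--] A circle has a neighbourhood $S^1\times\R^{N-1}$, and we use $T=S^1\times T^{N-2}$ in the same way.
\item[--] For the surface, take a larger torus that encloses all seven critical manifolds and the six small tori. Its intersection number with $\gamma$ is the sum of the seven numbers $\gamma\cdot H$.
\end{itemize}
Consequently, on $K_1$,
$$\per(\gamma)=\sum_i(\gamma\cdot T_i)(A_i,k_i),$$
where each $k_i$ is even if $m$ is even.

Now work in a Weinstein neighbourhood of $K_1$. Near $T_i$ it is a neighbourhood of $\{0\}\times T^{N-1}$ in $T^*(\R\times T^{N-1})$. Replace the zero section there by $\delta_a(W)$, with $W$ from Lemma \ref{lem:wall}. Choose $W$ so that a path across $\delta_a(W)$ has period
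$$(-A_i,-k_i)\ \text{ if $k_i$ is even},\qquad(a-A_i,\,m-k_i)\ \text{ if $k_i$ is odd}.$$
The set $C$ does not depend on $A$, so $\delta_a(C)$ fits in the neighbourhood for all small $a$.

The period of a loop in the new Lagrangian is the period of its projection to $K_1$ plus its period in $T^*K_1$. These two terms cancel modulo $\Z(a,m)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:squeeze}}
Suppose that $V$ is cylindrical for $|x|\geq R$. Choose a Weinstein neighbourhood $U_0\subset\{|y|<Y\}$ of $V$ that is a product over the ends. Let $\lambda_0$ be its canonical primitive, and let $\tau_0$ be a Lagrangian plane field on $U_0$ extending $TV$. For small $s>0$ put
$$\Phi(x+iy,\xi)=(x+isy,\xi),\qquad U=\Phi(U_0),\qquad\lambda=\Phi_*\lambda_0+(s^{-1}-1)\,y\,dx.$$
Since $\Phi_*\Omega=\Omega+(s^{-1}-1)\,dx\wedge dy$, we have $d\lambda=\Omega$. Transport $\tau_0$ to a Lagrangian plane field $\tau$ on $U$ by translations in $y$.

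For a disk $u$ in $\C\times M$ with boundary in $U$, let
$$I(u)=\Big(\int u^*\Omega-\int_{\partial u}\lambda,\ \ \mu(u,\tau)\Big),$$
where $\mu(u,\tau)$ is the Maslov index of $\tau$ along $\partial u$, in a trivialization over $u$. This is invariant under homotopies with boundary in $U$. Every such disk is homotopic to $\Phi\circ v$ for a disk $v$ on $V$, and $I(\Phi\circ v)=(\Omega(v),\mu(v))$. So $I$ takes values in $\Gamma(V)$. If $u$ has boundary on a Lagrangian $V'\subset U$, then
\begin{equation}\label{eq:split}
(\Omega(u),\mu(u))=I(u)+\per(\partial u).
\end{equation}

The map $(\Phi|_V,0)$ into the contact manifold $U\times\R$ is Legendrian on the ends. It is covered by the monomorphism $TV\to\tau$. Apply Theorem \ref{thm:gromov}, make a generic Legendrian perturbation, and project to $U$. We get a null Lagrangian immersion of $V$ in $U$, with finitely many transverse double points, that agrees with $V$ outside a compact subset of $\{|x|<R+1\}$.

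By Lemma \ref{lem:remove}, for every small $a$ it can be changed into an embedded cobordism $V'\subset U$ with periods in $\Z(a,m)$. Equation \eqref{eq:split} gives $\Gamma(V')\subset\Gamma(V)+\Z(a,m)$. Finally $\Sh(V')\leq4(R+1)Ys$, which is less than $\epsilon$ for small $s$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take the four points in order. The triangle inequality for $d^\Gamma$ is part of its definition, and symmetry follows by rotating $\C$ through the angle $\pi$. The suspension of a Hamiltonian isotopy of $L$ has the same period group as $L$, so $d^\Gamma\leq d_H$; compare \cite[\S4.2]{CS}.

\subsection{The width inequality}
Suppose $d^\Gamma(L,L')<E<\min\{\hbar(\Gamma),\sigma(M)\}$. Let $e$ be an embedding as in the definition of $w(L,L')$. After decreasing $r$ slightly, we may assume that it extends to a neighbourhood of the closed ball. Choose $J$ equal to $e_*i$ on $e(B_r)$, and apply Proposition \ref{prop:curve} with $p=e(0)$.

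The part of the resulting curve inside the ball is a proper holomorphic curve through $0$, whose boundary, if any, lies on $\R^n$. By Schwarz reflection and Lelong's inequality, its area is at least $\pi r^2/2$. Thus $w(L,L')\leq E$, and the inequality in point i follows.

If $L\neq L'$, then $w(L,L')>0$ or $w(L',L)>0$. By \eqref{eq:sigma}, $d^\Gamma$ is non-degenerate when $\hbar(\Gamma)>0$.

\subsection{Comparison with the Hofer distance}
We have $d^\Gamma(L,L_f)\leq d_H(L,L_f)\leq\osc(f)$. For the reverse inequality we extend the isotopy from $L$ to $L_f$ to a longer one, whose length is detected by the width.

Assume that $f$ is not constant. Fix a Riemannian metric on $L$, let $x_+$ and $x_-$ be a maximum and a minimum of $f$, and let $\ell$ be their distance. Put $\Delta=\{u\in\R^n\ |\ \|u\|_1\leq\ell\}$. There is a smooth $C$-bi-Lipschitz embedding $\Delta\to L$ sending $\pm\ell e_1$ to $x_\pm$, with $C$ depending only on $L$. For nearby points this follows from normal coordinates, and for the remaining pairs from compactness. We regard $\Delta$ as a subset of $L$.

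Set $b=2C\Lip(f)$ and $h=bu_1-f$ on $\Delta$. For $u\in\Delta$ we have $\|u\mp\ell e_1\|_1\leq2(\ell\mp u_1)$. It follows that $h$ is maximal at $x_+$ and minimal at $x_-$, so
$$\osc(h)=2b\ell-\osc(f).$$
Extend $h$ to $L$ with the same range and the same Lipschitz constant. Given $\epsilon>0$, smooth it without changing it on $(1-\epsilon)\Delta$, increasing its oscillation by at most $\epsilon$ and keeping its derivative of order $\Lip(f)$. If $df$ is small, the graph $L_{f+h}$ lies in the Weinstein neighbourhood. So does the set
$$D=\{(u,\xi)\ |\ \|u\|_1<(1-\epsilon)\ell,\ \|\xi\|_\infty<b\}.$$
The two are disjoint, because $d(f+h)=b\,du_1$ over $(1-\epsilon)\Delta$.

We embed a ball in $D$ by the method of \cite{Tr}. For any $\delta>0$, a round disk has an area preserving embedding $\psi$ in $\C$ that commutes with conjugation and satisfies
$$|\operatorname{Re}\psi(\zeta)|\leq\frac{\pi|\zeta|^2}{4b}+\delta,\qquad|\operatorname{Im}\psi(\zeta)|<b.$$
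It is obtained by sending concentric circles to nested rounded rectangles. If $\pi r^2<4b(1-\epsilon)\ell$ and $\delta$ is small, then $\psi\times\dots\times\psi$ embeds $B_r$ in $D$, and the preimage of the zero section is $B_r\cap\R^n$. Hence $w(L,L_{f+h})\geq2b(1-\epsilon)\ell$.

If $df$ is small, then $2b\ell<\min\{\hbar(\Gamma),\sigma(M)\}$. Point i and the triangle inequality give
$$2b(1-\epsilon)\ell\leq d^\Gamma(L,L_{f+h})\leq d^\Gamma(L,L_f)+2b\ell-\osc(f)+\epsilon.$$
Letting $\epsilon\to0$ proves point ii.

\subsection{Degeneracy}
If $\hbar(\Gamma)=0$, there is a fixed $m$ with $2-n\leq m\leq1$ such that $(a,m)\in\Gamma$ for arbitrarily small $a>0$. If $d^\Gamma(L,L')<\infty$, apply Proposition \ref{prop:squeeze} to each cobordism in a chain from $L$ to $L'$. The new cobordisms have period groups in $\Gamma$ and arbitrarily small shadows. This proves point iii.

\subsection{The diameter of the orbit}
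Let $L$ be the zero section of $T^*T^n$. If $f$ is not constant, then $w(L,L_{sf})=s\,w(L,L_f)$ tends to infinity with $s$. Since $\sigma(T^*T^n)=\infty$, point i gives the lower bound in point iv.

For each $m$ with $2-n\leq m\leq1$, fix a wall $W$ from Lemma \ref{lem:wall}, with $N=n+1$ and $(A,k)=(0,0)$. Identifying $T^*\R$ with $\C$, we view it as a cobordism from $L$ to itself. Let $C_n\geq 1$ bound the shadows of these finitely many walls. If $(a,m)\in\Gamma$ with $a>0$, then $\delta_a(W)$ has shadow at most $C_na$ and period group in $\Z(a,m)\subset\Gamma$.

For an integer $\nu\geq1$, let $W_\nu$ be the preimage of $\delta_a(W)$ under the covering
$$(q_1,P_1)\longmapsto(\nu q_1,P_1/\nu).$$
This covering preserves $\lambda$, the vertical planes and the projection to $\C$. So $W_\nu$ is a cobordism from $L$ to itself with the same bounds on its shadow and periods. By Lemma \ref{lem:wall}.c, one slice $W_\nu\cap\{t=t'\}$ lies in $\{P_1\geq c\nu\}$, where $t'$ and $c>0$ do not depend on $\nu$.

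Let $\phi_s$, $s\in[0,1]$, be any compactly supported Hamiltonian isotopy of $T^*T^n$. For large $\nu$, this slice lies outside its support. Apply $\mathrm{id}\times\phi_s$ to the part $W_\nu\cap\{t\leq t'\}$ and leave the rest fixed. The result is smooth because nothing moves near the slice, and it is embedded because $t$ is preserved. The deformation is exact and does not change the projection to $\C$. At $s=1$ we obtain a cobordism between $L$ and $\phi_1(L)$, with periods in $\Gamma$ and shadow at most $C_na$.

Taking the infimum over $(a,m)$ gives $d^\Gamma(L,\phi_1(L))\leq C_n\hbar(\Gamma)$. Since $d^\Gamma$ is invariant under symplectomorphisms, point iv follows. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Additional comments}\label{sec:comm}

\subsection{Orientable cobordisms}
If $M$ is a surface, every orientable cobordism satisfies $\Sh(V)\geq w(L,L')$, by point i with $\Gamma=\R\times2\Z$. For $n\geq2$, every orientable cobordism can be replaced by an orientable one with the same ends and arbitrarily small shadow. To see this, take $m=0$ in the proof of Proposition \ref{prop:squeeze}. The plane field $\tau$ is orientable and $\mu_\tau$ vanishes on $V'$, so $V'$ is orientable.

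\subsection{Small monotonicity constants}
Suppose that $L$ and $L'$ are joined by a cobordism with $\Gamma(V)=0$, in an arbitrary $M$. Proposition \ref{prop:squeeze} with $m=1$ shows that their weakly monotone distance tends to $0$ as the monotonicity constant $\rho>0$ tends to $0$. At $\rho=0$ the distance is at least $w(L,L')$.

\subsection{What is not proved}\label{subsec:open}
The sharpest conceivable complement to point i would be $d^\Gamma(L,L')\leq\hbar(\Gamma)$ whenever the distance is finite. We have neither proved nor disproved this. Point iii establishes it when $\hbar(\Gamma)=0$, and point iv establishes it up to the factor $C_n$ on one Hamiltonian orbit.

We also do not know whether $\sigma(M)$ can be dropped from point i when $M$ is not semipositive. This has no effect on the criterion for non-degeneracy. Finally, our constructions need a finite threshold, so they do not decide whether the monotone shadow metric agrees with Hofer's metric on a whole orbit.

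\begin{thebibliography}{EEMS}

\bibitem[BaC]{BaC} J.-F. Barraud and O. Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007).

\bibitem[BC1]{BC1} P. Biran and O. Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. 26 (2013).

\bibitem[BC2]{BC2} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem[BCS]{BCS} P. Biran, O. Cornea and E. Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque 426 (2021).

\bibitem[Bi1]{Bi1} M. R. Bisgaard, \emph{Invariants of Lagrangian cobordisms via spectral numbers}, arXiv:1605.06144.

\bibitem[Bi2]{Bi2} M. R. Bisgaard, \emph{Topology of (small) Lagrangian cobordisms}, arXiv:1706.08549.

\bibitem[BST]{BST} F. Bourgeois, J. Sabloff and L. Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. 15 (2015).

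\bibitem[Cha]{Cha} F. Charette, \emph{A geometric refinement of a theorem of Chekanov}, J. Symplectic Geom. 10 (2012).

\bibitem[CFP]{CFP} V. Colin, E. Ferrand and P. Pushkar, \emph{Positive isotopies of Legendrian submanifolds and applications}, Int. Math. Res. Not. (2017).

\bibitem[CS]{CS} O. Cornea and E. Shelukhin, \emph{Lagrangian cobordism and metric invariants}, J. Differential Geom. 112 (2019). Section numbers refer to arXiv:1511.08550.

\bibitem[DR1]{DR1} G. Dimitroglou Rizell, \emph{Exact Lagrangian caps and non-uniruled Lagrangian submanifolds}, Ark. Mat. 53 (2015).

\bibitem[DR2]{DR2} G. Dimitroglou Rizell, \emph{Exact Lagrangians in four-dimensional symplectisations}, arXiv:2302.02749.

\bibitem[EEMS]{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith, \emph{Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. 23 (2013).

\bibitem[EHK]{EHK} T. Ekholm, K. Honda and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).

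\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998).

\bibitem[EMi]{EMi} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, AMS, 2002.

\bibitem[EMu]{EMu} Y. Eliashberg and E. Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. 23 (2013); arXiv:1303.0586.

\bibitem[La]{La} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[Lin]{Lin} F. Lin, \emph{Exact Lagrangian caps of Legendrian knots}, arXiv:1309.5101.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem[Mu]{Mu} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. 4 (1997).

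\bibitem[Po]{Po} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).

\bibitem[Sch]{Sch} F. Schm\"aschke, \emph{Floer homology of Lagrangians in clean intersection}, arXiv:1606.05327.

\bibitem[Tr]{Tr} L. Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. 42 (1995).

\end{thebibliography}

\end{document}
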